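# Size Control for Any Number of Instruments in Two-Sample Summary-Data Mendelian Randomization

Claude

*Autonomous unpublished manuscript*

## Abstract

Mendelian randomization (MR) often combines two genetic association studies through their summary statistics. For this design, Wang and Kang proved that versions of the Anderson–Rubin, Kleibergen and conditional likelihood ratio tests have correct asymptotic size when the summary statistics are Gaussian and the instruments are weak and fixed in number. We start instead from the non-Gaussian individual-level model that generates the summary statistics. We show that the Kleibergen and conditional likelihood ratio tests have uniformly correct size if and only if $L/n^2\to0$ and $h^2N/(N+L)\to0$. Here $L$ is the number of instruments, $n$ is the smaller sample size, $N$ is the total sample size, and $h^2$ bounds the variance explained by the instruments. A similar criterion holds for the Anderson–Rubin test. We then adjust all three tests so that their size is uniformly correct with no restriction on $L$, on the ratio of the sample sizes, or on how weak the instruments are. Instruments may be correlated within independent blocks of size $o(n)$.

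## 1 Introduction

Mendelian randomization (MR) estimates the effect of an exposure on an outcome by treating single nucleotide polymorphisms (SNPs) as instrumental variables (IVs). In the two-sample summary-data design, one genome-wide association study (GWAS) reports regressions of the outcome on the SNPs, and a second reports regressions of the exposure on the same SNPs. The analyst sees only coefficients and standard errors, and most SNPs are weak instruments.

Building on Choi et al. (2018), Wang and Kang (2019) adapted the tests of Anderson and Rubin (1949), Kleibergen (2002) and Moreira (2003) to this design, under the names mrAR, mrK and mrCLR. Their Theorem 1 gives asymptotic size control when the summary statistics are exactly Gaussian with consistently estimated covariance matrices, $L$ is fixed, the sample sizes are proportional, and the SNP–exposure effects are of order $n^{-1/2}$. This leaves out two features of a large MR study. First, every SNP has its own estimated standard error, and the estimation errors accumulate over SNPs. Second, all regressions in a GWAS use the same people, so the coefficients are correlated even when the SNPs are independent.

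Much is known about many instruments with individual-level data. Andrews and Stock (2007) justify the three tests when $L^3/n\to0$. Ayyar et al. (2022) give a modified likelihood ratio test for $L/n\to0$, and for $L$ proportional to $n$ under normal errors and a lower bound on instrument strength. Mikusheva and Sun (2022), Navjeevan (2023) and Lim et al. (2024) give other tests for many instruments, the last two allowing $L>n$. These procedures cannot be computed from marginal GWAS output.

With summary data, Zhao et al. (2020) and Ye et al. (2021) let $L$ grow, but they model the coefficients as independent Gaussian variables and need enough strength for consistent estimation. Zhao et al. point out the correlation between coefficients and argue that it is small. Yang et al. (2023) work from individual-level data and study point estimators under random genetic effects. Xue and Zhao (2023) account for dependence among summary statistics in linkage disequilibrium score regression. Kasenally et al. (2026) treat heteroskedastic two-sample data with a fixed number of instruments.

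Our contribution has three parts. Theorem 1 gives necessary and sufficient conditions for the uniform validity of mrAR, mrK and mrCLR. Theorem 2, the main result, gives adjusted tests that are uniformly valid for every $L$. Theorem 3 gives their local power. Sums of squared $t$ statistics are known to be biased in very high dimensions, and Feng and Sun (2015) remove this bias for a two-sample mean test with individual-level data. Our adjustment uses only summary statistics. It rests on the permutation moments of a correlation coefficient, which go back to Pitman (1937).

## 2 Setup and Method

### 2.1 Review: Summary Data from Blocks of Instruments

Let $Y_{1i}$ be the outcome in sample 1, $Y_{2i}$ the exposure in sample 2, and $Z_{li}\in\mathbb R^L$ the instruments. The linear IV model has reduced form

$$Y_{li}=\text{const}_l+Z_{li}^\top\pi_l+u_{li},\qquad \pi_1=\beta\gamma,\quad \pi_2=\gamma,\qquad i=1,\dots,n_l .$$

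Put $n=\min(n_1,n_2)$ and $N=n_1+n_2$. The instruments are divided into blocks, indexed by $j$, with sizes $b_j$ and largest size $b$. Fix a constant $\kappa\ge3$.

**Assumption 1.** The samples are independent, and individuals are independent and identically distributed within each sample.

**Assumption 2.** In each sample the blocks are independent. The covariance matrix $\Omega_{lj}$ of block $j$ is positive definite with condition number at most $\kappa$. The block $X$, centered and multiplied by $\Omega_{lj}^{-1/2}$, satisfies $\mathbb E e^{w^\top X}\le e^{\kappa|w|^2/2}$ for all $w$.

**Assumption 3.** We have $\mathbb E(u_{li}\mid Z_{li})=0$, $\mathbb E(u_{li}^2\mid Z_{li})=\sigma_{u,l}^2>0$ and $\mathbb E(u_{li}^4\mid Z_{li})\le\kappa\sigma_{u,l}^4$. The heritability $h_l^2=\operatorname{Var}(Z_{li}^\top\pi_l)/\operatorname{Var}(Y_{li})$ is at most $1-1/\kappa$.

Blocks of size one describe independent common SNPs analyzed by marginal regression. A single block describes joint regression on correlated instruments. Allele frequencies and correlations may differ between the samples.

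Regress $Y_l$ on an intercept and block $j$. This gives coefficients $\hat\pi_{lj}$ and a residual variance $\hat s_{lj}^2$ with divisor $n_l-1-b_j$. Let $\hat\sigma_l^2$ be the sample variance of $Y_l$, with divisor $n_l-1$, and let $H_l$ be the centering matrix. Define

$$\hat\Sigma_{lj}=\hat s_{lj}^2(Z_{lj}^\top H_lZ_{lj})^{-1},\qquad \tilde\Sigma_{lj}=\hat\sigma_l^2(Z_{lj}^\top H_lZ_{lj})^{-1},$$

where $Z_{lj}$ is the $n_l\times b_j$ design matrix. The first is the covariance that a GWAS reports. For a single SNP, the second equals $\{(n_l-2)\hat\Sigma_{lj}+\hat\pi_{lj}^2\}/(n_l-1)$. For a larger block, both follow from single-SNP output and the in-sample correlation matrix, as in Theorem 2 of Wang and Kang (2019). We discard a block if its design is singular in either sample, and write $\hat L$ for the number of instruments retained.

### 2.2 The Range of Validity of mrAR, mrK and mrCLR

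Consider $H_0:\beta=\beta_0$. Let $\Sigma_l$ be block diagonal with blocks $\hat\Sigma_{lj}$ or $\tilde\Sigma_{lj}$. Put $\Sigma_S=\Sigma_1+\beta_0^2\Sigma_2$ and $\Sigma_R=\beta_0^2\Sigma_1^{-1}+\Sigma_2^{-1}$, and define

$$S=\Sigma_S^{-1/2}(\hat\pi_1-\beta_0\hat\pi_2),\qquad R=\Sigma_R^{-1/2}(\beta_0\Sigma_1^{-1}\hat\pi_1+\Sigma_2^{-1}\hat\pi_2).$$

Write $Q_S=|S|^2$, $Q_{SR}=S^\top R$ and $Q_R=|R|^2$, and let

$$\ell(x,y,q)=\tfrac12\big[x-q+\{(x-q)^2+4y^2\}^{1/2}\big].$$

Let $\mathrm{cv}_L(q)$ be the $1-\alpha$ quantile of $\ell(|g|^2,\sqrt q\,g_1,q)$ for $g\sim N(0,I_L)$. The tests mrAR, mrK and mrCLR use $\Sigma_l=\hat\Sigma_l$ and reject, respectively, when

$$Q_S>\chi^2_{\hat L}(1-\alpha),\qquad Q_{SR}^2/Q_R>\chi_1^2(1-\alpha),\qquad \ell(Q_S,Q_{SR},Q_R)>\mathrm{cv}_{\hat L}(Q_R).$$

We need population counterparts of these quantities. Let $\bar s_{lj}^2=\operatorname{Var}(Y_{li})-\pi_{lj}^\top\Omega_{lj}\pi_{lj}$ when $\hat\Sigma_l$ is used, and $\bar s_{lj}^2=\operatorname{Var}(Y_{li})$ when $\tilde\Sigma_l$ is used. Let $\mathcal C_l$ have blocks

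$$\mathcal C_{l,jj}=\{\operatorname{Var}(Y_{li})-\pi_{lj}^\top\Omega_{lj}\pi_{lj}\}\,\Omega_{lj}^{-1}/n_l,\qquad \mathcal C_{l,jk}=\pi_{lj}\pi_{lk}^\top/n_l\quad(j\ne k).$$

The off-diagonal blocks record the sharing of individuals between regressions. Let $S^\circ,R^\circ$ be computed from independent $N(\pi_l,\mathcal C_l)$ coefficient vectors, with $\bar s_{lj}^2\Omega_{lj}^{-1}/n_l$ in place of $\Sigma_{lj}$. Set

$$\delta=\mathbb ES^\circ,\quad \mu=\mathbb ER^\circ,\quad \Phi=\operatorname{Cov}(S^\circ),\quad \Lambda=L+|\mu|^2,\quad V=L+\mu^\top\Phi\mu .$$

Call a sequence of models *local* if $|\delta|^2=O(\sqrt L)$ and $|\delta||\mu|=O(\sqrt\Lambda)$. Every null sequence is local, because $\delta=0$ under $H_0$. Let $\hat\mu$ be $R$ with $\pi_l$ in place of $\hat\pi_l$, set to zero on discarded blocks.

**Lemma 1.** *Suppose Assumptions 1–3 hold along a local sequence with $n\to\infty$ and $b/n\to0$. Suppose also that one of the following holds:*

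- *(res) $\Sigma_l=\hat\Sigma_l$ and $L/n^2\to0$;*
- *(tot) $\Sigma_l=\tilde\Sigma_l$ and $L>bn$.*

*Then $\hat L/L\to_p1$ and $|\hat\mu-\mu|^2=o_p(|\mu|^2+|\delta|^2)$. The vectors*

$$\Big(\frac{Q_S-\hat L}{\sqrt L},\frac{Q_{SR}}{\sqrt\Lambda},\frac{Q_R-\hat L-|\hat\mu|^2}{\sqrt\Lambda}\Big)\quad\text{and}\quad\Big(\frac{|S^\circ|^2-L}{\sqrt L},\frac{S^{\circ\top}R^\circ}{\sqrt\Lambda},\frac{|R^\circ|^2-\Lambda}{\sqrt\Lambda}\Big)$$

*are tight, and they have the same weak limit along any subsequence on which either converges.*

Consider a sequence of values $(n_1,n_2,L,b,h)$ with $h^2\le1-1/\kappa$. We call a test *uniformly exact* if, for every $\alpha\in(0,1)$,

$$\sup|\Pr(\text{reject})-\alpha|\to0 .$$

The supremum is over all $\beta_0\in\mathbb R$ and all null models that satisfy Assumptions 1–3 with $L$ instruments, blocks of size at most $b$, and $h_1,h_2\le h$.

**Theorem 1.** *Suppose $n\to\infty$, $b/n\to0$ and $L\ge2$.*

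*(a) mrAR is uniformly exact if and only if $L/n^2\to0$ and $h^2/L\to0$.*

*(b) Each of mrK and mrCLR is uniformly exact if and only if $L/n^2\to0$ and $h^2N/(N+L)\to0$.*

*(c) If $L/n^2\to0$, then mrK and mrCLR both have null rejection probability $\Pr\{\chi_1^2>\chi_1^2(1-\alpha)\Lambda/V\}+o(1)$, uniformly.*

Weak-IV asymptotics with fixed $L$ is the special case $h^2=O(1/n)$. Theorem 1 shows that the three tests remain valid far beyond it, including with many more instruments than individuals. They fail when $L$ reaches order $n^2$. The tests mrK and mrCLR also fail when $L=O(N)$ and the instruments jointly explain a fixed share of the variance.

### 2.3 Adjusting for Shared Samples and Estimated Standard Errors

Take $\Sigma_l=\hat\Sigma_l$ if $L\le bn$, and $\Sigma_l=\tilde\Sigma_l$ otherwise, where $b$ is the largest block size in the data. Write $S=S^{(1)}+S^{(2)}$ and $R=R^{(1)}+R^{(2)}$, where superscript $l$ marks the term containing $\hat\pi_l$. Define

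$$\hat t_j=S_j^{(1)\top}R_j^{(2)}-S_j^{(2)\top}R_j^{(1)},$$

$$\hat V=R^\top\Sigma_S^{-1/2}(\hat\Sigma_1+\beta_0^2\hat\Sigma_2)\Sigma_S^{-1/2}R+\Big(\frac1{n_1}+\frac1{n_2}\Big)\sum_{j\ne k}\hat t_j\hat t_k .$$

For a single SNP, $\hat t_j$ is the product of its two $z$-scores. When $L\le bn$, the first term of $\hat V$ is $Q_R$.

If $L\le bn$, let $\hat\Delta$ be $\sum_lS^{(l)}S^{(l)\top}/n_l$ with its diagonal blocks set to zero. Otherwise let $\hat\Delta=0$. The adjusted tests are as follows.

- **mrAR\*** rejects if $Q_S$ exceeds the $1-\alpha$ quantile, given the data, of $g^\top(I+\hat\Delta)g$, where $g\sim N(0,I_{\hat L})$.
- **mrK\*** rejects if $T^*=Q_{SR}^2/\hat V>\chi_1^2(1-\alpha)$.
- **mrCLR\*** rejects if $\ell(Q_S,\sqrt{Q_RT^*},Q_R)>\mathrm{cv}_{\hat L}(Q_R)$.

A test does not reject if its statistic is undefined, and the last two do not reject if $\hat V\le0$.

**Theorem 2.** *If $n\to\infty$ and $b/n\to0$, then mrAR\*, mrK\* and mrCLR\* are uniformly exact for every sequence of values of $L$, $n_1/n_2$ and $h^2\le1-1/\kappa$.*

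The number of instruments may be fixed, or it may grow exponentially in $n$ or faster. Inverting any of the three tests gives confidence sets with uniformly correct asymptotic coverage.

### 2.4 Additional Properties: Local Power

By the *ideal experiment* we mean the model in which $S\sim N(\delta,I_L)$ and $R\sim N(\mu,I_L)$ are independent.

**Theorem 3.** *Suppose Assumptions 1–3 hold along a local sequence with $n\to\infty$ and $b/n\to0$.*

*(a) If $|\mu|^2=O(\sqrt L)$, each adjusted test has the rejection probability of its unadjusted counterpart in the ideal experiment, up to $o(1)$.*

*(b) If $|\mu|^2/\sqrt L\to\infty$, mrK\* and mrCLR\* both have rejection probability*

$$\Pr\big\{\chi_1^2\big((\delta^\top\mu)^2/V\big)>\chi_1^2(1-\alpha)\big\}+o(1),$$

*where $\chi^2_1(\cdot)$ on the left denotes a noncentral chi-square variable.*

Thus, under weak identification, the adjusted tests lose no asymptotic power relative to a Gaussian model with known variances.

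## 3 Examples

### 3.1 Size with Equal Effects

Take independent standardized SNPs, unit phenotype variances, $\beta=\beta_0=1$ and $\gamma_j=h/\sqrt L$. Use $\hat\Sigma_l$, and put $\varrho=h^2/(L-h^2)$. Then $\Phi=I+\varrho(\mathbf 1\mathbf 1^\top-I)$, the vector $\mu$ is proportional to $\mathbf 1$, and $|\mu|^2=LN\varrho$. Hence

$$\frac V\Lambda=1+(L-1)\varrho\,\frac{N\varrho}{1+N\varrho}.\tag{1}$$

For $n_1=n_2=10^5$ and $L=100$, the formula in Theorem 1(c) gives sizes of about 5.6%, 7.9% and 10.9% for nominal 5% tests when $h^2=0.05$, $0.25$ and $0.5$. The main simulations of Wang and Kang have heritability of about 1% or less, which is consistent with the good size they report. This inflation is absent at $\beta_0=0$, where $\Phi=I$ under the null.

### 3.2 Power Beyond the $n^2$ Threshold

Take independent standardized SNPs, fixed $h_1,h_2>0$, $\beta_0=0$, $n_2/n_1\to\infty$, and $L\sim\epsilon n_1n_2$ for a fixed $\epsilon>0$. Then $L/n^2\to\infty$, so none of the original tests is uniformly exact. Theorem 3(b) applies with $V\sim L$, and the noncentrality tends to $h_1^2h_2^2/\epsilon$. The data are therefore still informative in part of the range that only the adjusted tests cover.

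### 3.3 Large Blocks

The condition $b/n\to0$ cannot be dropped from Theorem 2. Take one Gaussian block, Gaussian errors, $\gamma=0$, $\beta_0=0$, $n_1=n_2$ and $L/n\to c\in(0,1)$. Then $Q_S/L$ has an $F_{L,n-L-1}$ distribution, so $(Q_S-L)/\sqrt{2L}$ has limiting variance $1/(1-c)$. Both mrAR and mrAR\* have the wrong size. This is the effect studied by Anatolyev and Gospodinov (2011).

## 4 Summary, Limitations, and Recommendations

We have determined when the three tests of Wang and Kang are uniformly valid for least-squares summary statistics, and we have adjusted them to be valid for any number of instruments.

The results are asymptotic, and we report no simulations. We assume valid instruments, non-overlapping samples, homoskedastic errors, and independent, well-conditioned blocks with known in-sample correlations. Assumption 2 excludes allele frequencies tending to zero. Selection of SNPs on the same two samples is not covered.

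When $L$ is far below $n^2$ and the instruments explain little variance, the original tests are adequate. When the instruments explain a substantial share of both phenotypes, we recommend mrCLR\*. For $L\le bn$ it requires only one additional scalar, $\hat V$.

## Appendix: Proofs

Uniform statements are proved along an arbitrary sequence of models, passing to subsequences as needed. We write $\lesssim$ for inequality up to a constant depending only on $\kappa$ and the order of a moment. The operator, Frobenius and $L^p$ norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_p$. Rescaling the phenotypes, together with $\beta$ and $\beta_0$, changes none of the tests, so we take $\operatorname{Var}(Y_{li})=1$. Except in the necessity part of Theorem 1, the hypotheses of Lemma 1 are in force. Under (tot), $b^2/L<b/n$, so $b=o(\sqrt L)$.

### A.1 Preliminaries

Let $X_{lj}$ be the standardized $n_l\times b_j$ design. Put

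$$\theta_{lj}=\Omega_{lj}^{1/2}\pi_{lj},\quad \eta_j^2=|\theta_{1j}|^2+|\theta_{2j}|^2,\quad y_{lj}=Y_l-\mathbb EY_l-X_{lj}\theta_{lj},\quad \tau_{lj}^2=\frac{|H_ly_{lj}|^2}{n_l-1}.$$

Then $\sum_j\eta_j^2\le2$. Stack the two samples by setting

$$y_j=(y_{1j},y_{2j}),\quad p_j=(\sqrt{n_1}\theta_{1j},\sqrt{n_2}\theta_{2j}),\quad T_j=\operatorname{diag}(\tau_{1j}^2I,\tau_{2j}^2I),$$

$$X_j=\operatorname{diag}(X_{1j}/\sqrt{n_1},X_{2j}/\sqrt{n_2}),\quad G_j=\operatorname{diag}(H_1,H_2)X_j,\quad C_j=G_j^\top G_j=\operatorname{diag}(C_{1j},C_{2j}).$$

Let $\xi_j=(\xi_{1j},\xi_{2j})=C_j^{-1/2}G_j^\top y_j$ and $\rho_j=\|C_j-I\|$. On discarded blocks we set $\xi_j$ and all sample weight matrices to zero. There $\rho_j\ge1$.

We use Theorem 4.6.1 of Vershynin (2018). If $X$ is $n\times b$ with independent, centered, isotropic, sub-Gaussian rows, then $\|X^\top X/n-I\|\lesssim\max(\epsilon,\epsilon^2)$ with probability at least $1-2e^{-t^2}$, where $\epsilon=(\sqrt b+t)/\sqrt n$. The vector of column means is sub-Gaussian, and its norm is $\lesssim\epsilon$ with the same probability. Hence, for fixed $p$ and some $c>0$,

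$$\|\rho_j\|_p\lesssim\sqrt{b/n},\qquad \Pr(\rho_j>1/2)\lesssim e^{-cn}.\tag{2}$$

In particular $\hat L/L\to_p1$, and $\omega_j=1+\sqrt{b_j}\,1\{\rho_j>1/2\}$ has bounded moments of every order.

For $x=(x_1,x_2)\in[1/2,2]^2$, consider the covariance estimates $x_l\bar s_{lj}^2(Z_{lj}^\top H_lZ_{lj})^{-1}=F_lF_l^\top$, where

$$F_l=(x_l\bar s_{lj}^2/n_l)^{1/2}\,\Omega_{lj}^{-1/2}C_{lj}^{-1/2}.$$

Let $D_j(x)=\operatorname{diag}(x_1\bar s_{1j}^2I,x_2\bar s_{2j}^2I)^{1/2}$. The least-squares formula gives

$$z_j:=(F_1^{-1}\hat\pi_{1j},F_2^{-1}\hat\pi_{2j})=m_j(x)+D_j(x)^{-1}\xi_j,\qquad m_j(x)=D_j(x)^{-1}C_j^{1/2}p_j .$$

With $\operatorname{pol}(F)=(FF^\top)^{-1/2}F$, we have $S_j=U_jz_j$ and $R_j=W_jz_j$, where

$$U_j=[U_{1j},U_{2j}]=\operatorname{pol}[F_1,-\beta_0F_2],\qquad W_j=[W_{1j},W_{2j}]=\operatorname{pol}[\beta_0F_1^{-\top},F_2^{-\top}].$$

The rows of $U_j$ and $W_j$ together form an orthogonal matrix. A bar denotes the value at $C_j=I$ and $x=\mathbf 1$. Thus $\delta_j=\bar U_j\bar m_j$, $\mu_j=\bar W_j\bar m_j$ and $|\bar m|^2=|\delta|^2+|\mu|^2\lesssim\Lambda$ up to the constant in the definition of a local sequence. The part of $\bar m$ from sample $l$ satisfies $|\bar m_l|^2\lesssim n_lh_l^2$. Put $\delta_j(x)=U_jm_j(x)$.

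**Lemma A1.** *Let $r=\rho_j+|x-\mathbf 1|$. Then*

$$\|U_j-\bar U_j\|+\|W_j-\bar W_j\|\lesssim r,\quad |m_{lj}(x)-\bar m_{lj}|\lesssim r|\bar m_{lj}|,\quad |\delta_j(x)-\delta_j|\lesssim r|\delta_j| .$$

*The first derivatives in $x$ of $U_j$ and $W_j$ have norm $\lesssim\omega_j$, and those of $\delta_j(x)$ have norm $\lesssim\omega_j(1+\rho_j)|\delta_j|$. If $\rho_j\le1/2$, the corresponding second derivatives have norms $\lesssim1$ and $\lesssim|\delta_j|$.*

*Proof.* The bound on $m_{lj}$ follows from $\|C_j^{1/2}-I\|\le\rho_j$. Let $F=[F_1,-\beta_0F_2]$. Then

$$F=\bar F\operatorname{diag}(x_1^{1/2}C_{1j}^{-1/2},x_2^{1/2}C_{2j}^{-1/2}),\qquad \delta_j(x)=(FF^\top)^{-1/2}(\bar F\bar F^\top)^{1/2}\delta_j .$$

The matrix $\bar F\bar F^\top$ is a nonnegative combination of two matrices with condition number at most $\kappa$, so it has the same property. Rescale it to have norm one. The representation $A^{-1/2}=\frac2\pi\int_0^\infty(A+t^2)^{-1}dt$ bounds the derivatives of $A\mapsto A^{\pm1/2}$, in any dimension, when the spectrum stays in a fixed compact subset of $(0,\infty)$. This proves all claims about $U_j$ and $\delta_j(x)$ when $\rho_j\le1/2$.

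If $\rho_j>1/2$, the bounds on differences follow from $\|U_j\|\le1$ and $\bar F\bar F^\top\lesssim(1+\rho_j)FF^\top$. For first derivatives, write $\dot F=F\Theta$ with $\Theta$ diagonal and $\|\Theta\|\le1$, and let $P=(FF^\top)^{1/2}$. Then

$$P\dot P+\dot PP=2PU_j\Theta U_j^\top P .$$

In an eigenbasis of $P$, each entry of $P^{-1}\dot P$ is at most twice the corresponding entry of $U_j\Theta U_j^\top$ in absolute value. Hence $\|P^{-1}\dot P\|_F\le2\sqrt{b_j}$. Now use $\dot U_j=U_j\Theta-P^{-1}\dot PU_j$ and $\dot\delta_j(x)=-P^{-1}\dot P\delta_j(x)$. The argument for $W_j$ is the same. ∎

The last step is an infinitesimal form of the perturbation bound for polar factors in Li (1997). The next lemma is the reason that no bound on $L$ is needed.

**Lemma A2.** *(a) Let the symmetric $N\times N$ matrix $B_j$ and the vector $f_j$ be mean-zero functions of $X_j$. Suppose that both diagonal blocks of $B_j$, one for each sample, have trace zero. Then*

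$$\mathbb E\Big\{\sum_j(y_j^\top B_jy_j+f_j^\top y_j)\Big\}^2\lesssim\sum_j\mathbb E(\|B_j\|_F^2+|f_j|^2).$$

*(b) Let the symmetric matrix $A_j$ and the vector $v_j$ be functions of $C_j$ that vanish on discarded blocks. Then $\xi_j^\top A_j\xi_j-\operatorname{tr}(A_jT_j)+v_j^\top\xi_j$ has the form of a summand in (a), with $\|B_j\|_F\le\|A_j\|_F$ and $|f_j|=|v_j|$.*

*Proof.* (a) Given all genotypes, the sum has the form $u^\top Bu+f^\top u+f_0$ in the independent errors. Its conditional mean depends on the errors only through their variances. Its conditional variance is $\lesssim\|B\|_F^2+|f|^2$, and it is of exactly this order for Gaussian errors. We may therefore assume that $u$ is Gaussian and independent of the genotypes.

Let $\Xi_j$ be the $j$th summand. Given $X_j$, the entries of $y_j$ are independent and centered, with bounded fourth moments and a common variance within each sample. The trace condition gives $\mathbb E\Xi_j^2\lesssim\mathbb E(\|B_j\|_F^2+|f_j|^2)$.

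Now take the orthogonal decomposition of Hoeffding (1948) with respect to the independent variables $u,X_1,X_2,\dots$. Integrating over $X_j$ annihilates $\Xi_j$. Also, $\Xi_j$ is a sum of terms that each involve $X_j$ and at most two other variables. Hence its component $\Xi_j^{\mathcal S}$ vanishes unless $j\in\mathcal S$ and $|\mathcal S|\le3$. Therefore

$$\mathbb E\Big(\sum_j\Xi_j\Big)^2=\sum_{\mathcal S}\mathbb E\Big(\sum_{j\in\mathcal S}\Xi_j^{\mathcal S}\Big)^2\le3\sum_j\mathbb E\Xi_j^2 .$$

(b) Let $O_j=G_jC_j^{-1/2}$, which has orthonormal columns, and let $A_j^{ll}$ be the diagonal blocks of $A_j$. Take

$$f_j=O_jv_j,\qquad B_j=O_jA_jO_j^\top-\operatorname{diag}\Big(\frac{\operatorname{tr}A_j^{11}}{n_1-1}H_1,\frac{\operatorname{tr}A_j^{22}}{n_2-1}H_2\Big).\tag{3}$$

The subtraction is an orthogonal projection in the Frobenius inner product. This gives the trace condition and the norm bound.

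Permuting individuals within each sample preserves $C_j$ and the law of $X_j$. So $\mathbb E(B_j\mid C_j)$ is invariant under these permutations, annihilates the constant vector of each sample, and has traceless diagonal blocks. These properties force it to be zero. In the same way, $\mathbb E(f_j\mid C_j)=0$. ∎

**The estimated variances.** On retained blocks put $\chi_{lj}=|\xi_{lj}|^2-b_j\tau_{lj}^2$, and put $\chi_{lj}=0$ otherwise. Lemma A2 gives $\|\chi_{lj}\|_2\lesssim\sqrt{b_j}$ and $\||\xi_j|^2\|_2\lesssim b_j$. Regressing $Y_l$ or $y_{lj}$ on block $j$ gives the same residuals, so

$$\hat s_{lj}^2=\tau_{lj}^2-\chi_{lj}/(n_l-1-b_j).\tag{4}$$

The difference $\hat\sigma_l^2-\tau_{lj}^2$ is the sample variance of $X_{lj}\theta_{lj}$ plus twice its sample covariance with $y_{lj}$. It has mean $|\theta_{lj}|^2$ and standard deviation $\lesssim\eta_j/\sqrt n$. Also $\|\hat\sigma_l^2-1\|_2\lesssim n^{-1/2}$. Hence $\varepsilon_{lj}=\tau_{lj}^2-\bar s_{lj}^2\hat\sigma_l^2$ satisfies $\|\varepsilon_{lj}\|_2\lesssim\eta_j/\sqrt n$ under (res), with an extra term $\eta_j^2$ under (tot). Since $\sum_jb_j\eta_j\le\sqrt{2Lb}$, in both cases

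$$\sum_jb_j\|\varepsilon_{lj}\|_2=o(\sqrt L).\tag{5}$$

The actual statistics use $x=x_j:=\hat x+d_j$ in block $j$, where $\hat x=(\hat\sigma_1^2,\hat\sigma_2^2)$. Under (tot), $d_j=0$. Under (res), equation (4) gives

$$d_{lj}=\bar s_{lj}^{-2}\{\varepsilon_{lj}-\chi_{lj}/(n_l-1-b_j)\}.$$

In this case $e_j=\|d_j\|_2\lesssim\eta_j/\sqrt n+\sqrt{b_j}/n$, so

$$\sum_je_j^2\lesssim\frac1n+\frac L{n^2}\to0,\qquad\max_je_j\lesssim n^{-1/2},\qquad\max_j|\xi_j|^2=o_p(n).\tag{6}$$

The last claim holds because $\sum_j\mathbb E(\varepsilon_{lj}^2+\chi_{lj}^2/n^2)\to0$ and $b/n\to0$. In both cases $\max_j|x_j-\mathbf 1|=o_p(1)$.

Below, $\hat m_j$, $\hat\delta_j$, $\hat\mu_j$, $\hat M_j$ and $z_j$ are evaluated at $x_j$. Lemma A1 and (2) give

$$|\hat\delta-\delta|=o_p(|\delta|),\qquad|\hat\mu-\mu|=o_p(|\bar m|).\tag{7}$$

### A.2 Expansion of the Quadratic Forms

For individual $i$ in sample $l$, let $\zeta_i\in\mathbb R^{2L}$ have $(l,j)$ component $X_{lj,i}\,y_{lj,i}/(\bar s_{lj}\sqrt{n_l})$, and zeros in the components of the other sample. These $N$ vectors are independent and centered. Put $\zeta=\sum_i\zeta_i$ and $J_j=U_{1j}^\top W_{2j}-W_{1j}^\top U_{2j}$, so that $\hat t_j=z_{1j}^\top J_jz_{2j}$.

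**Lemma A3.** *Let $M_j(x)$ be the symmetric matrix of one of the quadratic forms $|S_j|^2$, $S_j^\top R_j$, $|R_j|^2$ or $\hat t_j$ in $z_j$. Put $a_j=|\delta_j|$ for the first form and $a_j=|\bar m_j|$ for the others. Let $\nu^2=L+\sum_ja_j^2$ and $\bar M=\operatorname{diag}(\bar M_j)$. Then*

$$\sum_j\big(z_j^\top\hat M_jz_j-\operatorname{tr}\hat M_j-\hat m_j^\top\hat M_j\hat m_j\big)=2\bar m^\top\bar M\zeta+\sum_{i\ne i'}\zeta_i^\top\bar M\zeta_{i'}+o_p(\nu)=O_p(\nu).$$

*Proof.* Put $A_j(x)=D_j^{-1}M_jD_j^{-1}$, $v_j(x)=2D_j^{-1}M_jm_j(x)$ and

$$\varphi_j(x)=\xi_j^\top A_j(x)\xi_j+v_j(x)^\top\xi_j .$$

The left side equals $\sum_j\{\varphi_j(x_j)-\operatorname{tr}M_j\}$, and $\operatorname{tr}M_j$ does not depend on $x$. For the first form, $v_j=2D_j^{-1}U_j^\top\delta_j(x)$. Lemma A1 therefore gives, for all four forms,

$$\|A_j\|\lesssim1,\quad\|\partial A_j\|\lesssim\omega_j,\quad|v_j|+|\partial v_j|\lesssim\omega_j(1+\rho_j)a_j,$$

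$$\|A_j(\mathbf 1)-\bar A_j\|\lesssim\rho_j,\qquad|v_j(\mathbf 1)-\bar v_j|\lesssim\rho_ja_j .$$

When $\rho_j\le1/2$, the second derivatives of $A_j$ and $v_j$ are $\lesssim1$ and $\lesssim a_j$.

*Step 1: replace $x_j$ by $\hat x$.* Only (res) needs an argument. By (2), all $\rho_j\le1/2$ with probability tending to one, so in this step we set the derivatives to zero on other blocks. Taylor's formula gives

$$\varphi_j(x_j)-\varphi_j(\hat x)=\sum_ld_{lj}\,\partial_l\varphi_j(\mathbf 1)+O\big\{|d_j|(|d_j|+|\hat x-\mathbf 1|)(|\xi_j|^2+a_j|\xi_j|)\big\}.$$

By (6) and $|\hat x-\mathbf 1|=O_p(n^{-1/2})$, the remainders sum to

$$o_p\Big(n\sum_je_j^2\Big)+O_p\Big(n^{-1/2}\sum_je_jb_j\Big)+o_p\Big(\sqrt n\sum_je_j^2a_j\Big)+o_p\Big(\sum_je_ja_j\Big).$$

The first term is $o_p(1+L/n)=o_p(\sqrt L)$. The others are $o_p(\nu)$ by (6) and the Cauchy–Schwarz inequality.

For the main term, let $k_{lj}=\operatorname{tr}\{\partial_lA_j(\mathbf 1)\,\mathbb ET_j\}$. This is a function of $C_j$ with $|k_{lj}|\lesssim b_j$. Lemma A2 for one block, together with $\|\tau_{lj}^2-\mathbb E\tau_{lj}^2\|_2\lesssim n^{-1/2}$, gives

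$$\|\partial_l\varphi_j(\mathbf 1)-k_{lj}\|_2\lesssim\sqrt{b_j}+a_j .$$

Replacing $\partial_l\varphi_j(\mathbf 1)$ by $k_{lj}$ thus costs $O_p\{\sum_je_j(\sqrt{b_j}+a_j)\}=o_p(\nu)$. In $\sum_jk_{lj}d_{lj}$, the terms containing $\varepsilon_{lj}$ sum to $o_p(\sqrt L)$ by (5). The terms containing $\chi_{lj}$ have weights $\lesssim b/n$ that are functions of $C_j$. By Lemma A2, they sum to $O_p(\sqrt L\,b/n)$.

*Step 2: replace $\hat x$ by $\mathbf 1$.* Let $\psi_j(x)=\varphi_j(x)-\operatorname{tr}\{A_j(x)T_j\}$. Since $\operatorname{tr}M_j=\operatorname{tr}(A_jD_j^2)$,

$$\varphi_j(\hat x)-\operatorname{tr}M_j=\psi_j(\hat x)+\operatorname{tr}\{A_j(\hat x)\operatorname{diag}(\varepsilon_{1j}I,\varepsilon_{2j}I)\}.$$

The trace terms sum to $o_p(\sqrt L)$ by (5). The function $\psi=\sum_j\psi_j$ is homogeneous of degree $-1$, so $\psi(\hat x)=\hat x_2^{-1}\psi(\hat x_1/\hat x_2,1)$. Lemma A2 bounds both $\|\psi(t,1)\|_2$ and $\|\partial_1\psi(t,1)\|_2$ by a multiple of $\nu$. Integrating the derivative gives

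$$\mathbb E\sup_{|t-1|\le n^{-1/4}}|\psi(t,1)-\psi(\mathbf 1)|\lesssim n^{-1/4}\nu .$$

Hence $\psi(\hat x)=\psi(\mathbf 1)+o_p(\nu)$, and $\psi(\mathbf 1)=O_p(\nu)$.

*Step 3: replace the weights by their population values.* Write $\psi_j(\mathbf 1)=y_j^\top B_jy_j+f_j^\top y_j$ as in (3). Let $B_j^0$ be $X_j\bar A_jX_j^\top$ with its diagonal entries set to zero, and let $f_j^0=X_j\bar v_j$. These satisfy the conditions of Lemma A2(a), and

$$\sum_j(y_j^\top B_j^0y_j+f_j^{0\top}y_j)=\sum_{i\ne i'}\zeta_i^\top\bar M\zeta_{i'}+2\bar m^\top\bar M\zeta .$$

The difference $B_j-B_j^0$ has four parts.

- The part $O_jA_j(\mathbf 1)O_j^\top-G_j\bar A_jG_j^\top$ has Frobenius norm $\|A_j(\mathbf 1)-C_j^{1/2}\bar A_jC_j^{1/2}\|_F\lesssim\sqrt{b_j}\rho_j$.
- The part $G_j\bar A_jG_j^\top-X_j\bar A_jX_j^\top$ has Frobenius norm $\lesssim\|X_j\|\,\|G_j-X_j\|_F$. Here $\|G_j-X_j\|_F^2$ is the sum of the squared column means, so the second moment of this part is $\lesssim b_j/n$.
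- The term subtracted in (3) has squared Frobenius norm $\lesssim b_j^2/n$.
- The diagonal of $X_j\bar A_jX_j^\top$ has expected squared Frobenius norm $\lesssim b_j^2/n$, because a standardized block has $\mathbb E|X|^4\lesssim b_j^2$.

Thus $\mathbb E\|B_j-B_j^0\|_F^2\lesssim b_jb/n$. Similarly,

$$|f_j-f_j^0|\le|v_j(\mathbf 1)-C_j^{1/2}\bar v_j|+\|G_j-X_j\|_F|\bar v_j|,$$

which gives $\mathbb E|f_j-f_j^0|^2\lesssim a_j^2b/n$. By Lemma A2(a), the total error is $O_p(\nu\sqrt{b/n})$. ∎

### A.3 Proof of Lemma 1

The first two claims follow from (2) and (7). Let $\Psi=\operatorname{Cov}(\zeta)$. Its cross-sample blocks vanish. Within sample $l$, independence of the blocks and Assumption 3 give

$$\Psi_{l,jj}=\frac{1-|\theta_{lj}|^2}{\bar s_{lj}^2}I,\qquad\Psi_{l,jk}=\frac{\bar m_{lj}\bar m_{lk}^\top}{n_l}\quad(j\ne k).$$

So $(S^\circ,R^\circ)$ has the law of $(\bar Uz^\circ,\bar Wz^\circ)$ with $z^\circ\sim N(\bar m,\Psi)$.

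We have $\|\Psi\|\lesssim1$. Also $\Psi\succeq I/\kappa$, because the part of $\zeta$ containing $u$ is uncorrelated with the rest. Hence $V\asymp\Lambda$. Under (res), $\|\Psi-I\|_F\lesssim h_1^2+h_2^2$ and $\operatorname{tr}\{\bar M(\Psi-I)\}=0$. Under (tot), $\|\Psi-I\|_F^2$ and $|\operatorname{tr}\{\bar M(\Psi-I)\}|$ are both $O(b)=o(\sqrt L)$.

For an individual in sample $l$ and a vector $w$, put $\tilde w_j=w_{lj}/\bar s_{lj}$. Then

$$\sqrt{n_l}\,w^\top\zeta_i=\Big(\sum_j\tilde w_j^\top X_{lj,i}\Big)(Y_{li}-\mathbb EY_{li})-\sum_j(\tilde w_j^\top X_{lj,i})(\theta_{lj}^\top X_{lj,i}).$$

Assumptions 2 and 3 give $\|w^\top\zeta_i\|_4\lesssim|w|/\sqrt{n_l}$. The same bound holds for independent centered Gaussian vectors $\zeta_i^\circ$ with the same covariances. Let $\zeta'$ be any sum over distinct individuals of vectors $\zeta_i$ or $\zeta_i^\circ$. Expanding the fourth moment gives $\|w^\top\zeta'\|_4\lesssim|w|$. Minkowski's inequality then gives $\||M\zeta'|\|_4\lesssim\|M\|_F$ for every matrix $M$.

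We now use Lindeberg's replacement method for multilinear forms, as in Rotar' (1979). Any fixed linear combination of the three normalized leading terms in Lemma A3 has the form

$$w^\top\zeta+\sum_{i\ne i'}\zeta_i^\top M\zeta_{i'},\qquad|w|+\|M\|_F=O(1).$$

This is affine in $\zeta_i$, with coefficient $w+2M\zeta'$ independent of $\zeta_i$. The vectors $\zeta_i$ and $\zeta_i^\circ$ have the same first two moments. Replacing one by the other therefore changes the characteristic function by $O(n_l^{-3/2})$. Replacing all $N$ vectors changes it by $O(n^{-1/2})$.

The omitted diagonal sum $\sum_i\zeta_i^{\circ\top}\bar M\zeta_i^\circ$ has variance $O(L/n)$ and mean $\operatorname{tr}(\bar M\Psi)=\operatorname{tr}\bar M+o(\sqrt L)$. Finally, (7) and locality give

$$|\hat\delta|^2=|\delta|^2+o_p(\sqrt L),\qquad\hat\delta^\top\hat\mu=\delta^\top\mu+o_p(\sqrt\Lambda).$$

This proves equality of the limits. Tightness follows from Lemma A3 and the same variance bounds. ∎

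### A.4 Limits of the Tests

A Gaussian polynomial $\sum_i\{\lambda_i(g_i^2-1)+w_ig_i\}$, divided by its standard deviation, is asymptotically standard normal if $\max_i|\lambda_i|$ is negligible relative to that standard deviation. This follows from its characteristic function. We also use

$$\operatorname{Var}(z^{\circ\top}\bar Mz^\circ)=2\operatorname{tr}(\bar M\Psi)^2+4\bar m^\top\bar M\Psi\bar M\bar m,$$

where $\operatorname{tr}(\bar M\Psi)^2$ denotes the trace of the squared matrix. Combining these facts with Lemma 1 gives

$$\frac{Q_S-\hat L-|\delta|^2}{\sqrt{2L}}\Rightarrow N(0,1)\quad\text{if }L\to\infty,\tag{8}$$

$$\frac{Q_{SR}-\delta^\top\mu}{\sqrt V}\Rightarrow N(0,1)\quad\text{and}\quad\frac{Q_R}\Lambda\to_p1\quad\text{if }\Lambda\to\infty.\tag{9}$$

Every sequence has a subsequence in one of three regimes.

*Regime I: $L$ and $|\mu|$ are bounded.* Then (res) holds, $\bar m$ is bounded and $\Psi-I\to0$. So $(Q_S,Q_{SR},Q_R)$ has the same limits as in the ideal experiment. The critical values are continuous, and the boundaries of the rejection regions have limiting probability zero.

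*Regime II: $L\to\infty$ and $|\mu|^2=O(\sqrt L)$.* The linear terms are negligible, and $\|\Psi-I\|_F^2=o(L)$. By the Cramér–Wold device,

$$L^{-1/2}\big(Q_S-\hat L-|\delta|^2,\ Q_{SR}-\delta^\top\mu,\ Q_R-\hat L-|\mu|^2\big)\Rightarrow(\sqrt2g_1,g_2,\sqrt2g_3),$$

with independent standard normal $g_i$. The same holds in the ideal experiment.

The function $\ell$ is homogeneous of degree one and is unchanged by a common shift of its first and third arguments. It follows that

$$\mathrm{cv}_L(L+r\sqrt L)/\sqrt L\to\mathrm{cv}_\infty(r)\quad\text{locally uniformly in }r,\tag{10}$$

where $\mathrm{cv}_\infty(r)$ is the $1-\alpha$ quantile of $\ell(\sqrt2g_1,g_2,r)$. That variable has a continuous distribution with support $[0,\infty)$.

In Regimes I and II, therefore, all three tests have the same limiting rejection probabilities as in the ideal experiment. This remains true if $Q_{SR}^2$ is multiplied by $1+o_p(1)$. Under $H_0$ these probabilities equal $\alpha$, since $S$ is then standard normal and independent of $R$ in the ideal experiment. In both regimes $V/\Lambda\to1$.

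*Regime III: $|\mu|^2/\sqrt L\to\infty$.* Lemma 1 gives $(Q_R-\hat L)/\sqrt L\to_p\infty$. We write the likelihood ratio test as a conditional linear combination test, following Andrews (2016).

Let $c=\mathrm{cv}_L(q)$ and $\lambda=c/(c+q)$. For $T\ge0$, the number $\ell(x,\sqrt{qT},q)$ is the larger root of $t^2-(x-q)t-qT$, and the other root is nonpositive. Hence

$$\ell(x,\sqrt{qT},q)>c\iff\lambda x+(1-\lambda)T>c .$$

Applied to $x=|g|^2$ and $T=g_1^2$, this shows that $c$ is the $1-\alpha$ quantile of $\chi_1^2+\lambda\chi_{L-1}^2$, with independent summands. Chebyshev's inequality gives

$$\lambda q\le c\le\lambda L+C_\alpha(1+\lambda\sqrt L).$$

Consequently,

$$(q-L)/\sqrt L\to\infty\quad\Longrightarrow\quad\lambda\sqrt L\to0\ \text{ and }\ c-\lambda L\to\chi_1^2(1-\alpha).\tag{11}$$

Apply this with $\hat L$ and $q=Q_R$, and recall that $Q_S-\hat L=O_p(\sqrt L)$. For any nonnegative $T=O_p(1)$, we obtain

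$$\ell(Q_S,\sqrt{Q_RT},Q_R)>\mathrm{cv}_{\hat L}(Q_R)\iff T+o_p(1)>\chi_1^2(1-\alpha).\tag{12}$$

### A.5 Proof of Theorem 1

*Part (c) and sufficiency.* Part (c) holds in Regimes I and II because $V/\Lambda\to1$ there. In Regime III it follows from (9) and (12).

Under (res), $\|\Phi-I\|\lesssim h^2$ and $|\mu|^2\lesssim N$. Therefore

$$|V/\Lambda-1|\lesssim h^2|\mu|^2/\Lambda\lesssim h^2N/(N+L),$$

which proves sufficiency in (b). For (a), use (8) if $L\to\infty$. If $L$ is bounded, then $h\to0$, so $\Phi\to I$ and $Q_S\Rightarrow\chi_L^2$.

*Necessity of the conditions on $h$.* Assume $L/n^2\to0$, and take the model of Section 3.1 with Gaussian variables. If $h^2N/(N+L)$ is bounded away from zero, then so are $(L-1)\varrho$ and $N\varrho$. By (1) and part (c), mrK and mrCLR over-reject.

If $h^2/L$ is bounded away from zero, pass to a subsequence with $L$ constant and $\varrho\to\varrho_0>0$. The limit of $Q_S$ has variance $2L\{1+(L-1)\varrho_0^2\}$, so it is not $\chi_L^2$.

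*Necessity of $L/n^2\to0$.* Suppose $L/n^2$ is bounded away from zero. Exchanging the samples and replacing $\beta_0$ by $1/\beta_0$ leaves the tests unchanged. The value $\beta_0=0$ corresponds to the limit $\beta_0\to\infty$, which is covered by the supremum over $\beta_0$. So we may assume $n_1\le n_2$.

Take blocks of size one, $\gamma=0$, and independent standard normal instruments and errors. Given the phenotypes, the $t$ statistics $w_{lj}$ are independent with $t_{n_l-2}$ distributions. They are also independent of the variables $|H_lZ_{lj}|^2\sim\chi^2_{n_l-1}$.

For $\beta_0=0$ we have $S_j=w_{1j}$ and $R_j=w_{2j}$. With $r_l=2\sqrt L/(n_l-4)$, the central limit theorem gives

$$L^{-1/2}(Q_S-L,Q_{SR},Q_R-L)-(r_1,0,r_2)\Rightarrow(\sqrt2g_1,g_2,\sqrt2g_3).$$

Here $r_1\ge r_2$, and $r_1$ is bounded away from zero. Thus mrAR over-rejects.

If $r_2$ has a finite limit, (10) shows that mrCLR over-rejects, because $\ell$ is strictly increasing in its first argument when the second is nonzero. If $r_2\to\infty$, then (11) and $Q_R/L\to_p1$ give

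$$\mathrm{cv}_L(Q_R)=\lambda Q_R/(1-\lambda)=o_p(\sqrt L).$$

The statistic divided by $\sqrt L$ is bounded below by a variable converging in law to $\ell(\sqrt2g_1,g_2,\sqrt2g_3)>0$. So mrCLR rejects with probability tending to one.

For mrK, take $\beta_0=e^{-1}\sqrt{n_2/n_1}$ and put $\tan\phi_j=\beta_0(\hat\Sigma_{2j}/\hat\Sigma_{1j})^{1/2}$. With $f(t)=1/(2\cosh t)$,

$$S_jR_j=f(\log\tan\phi_j)(w_{1j}^2-w_{2j}^2)+\cos(2\phi_j)\,w_{1j}w_{2j}.$$

Since $\hat\Sigma_{lj}=|H_lY_l|^2/\{|H_lZ_{lj}|^2(n_l-2+w_{lj}^2)\}$, we can write

$$\log\tan\phi_j=\vartheta_j+\tfrac12\log\Big(1+\frac{w_{1j}^2}{n_1-2}\Big)-\tfrac12\log\Big(1+\frac{w_{2j}^2}{n_2-2}\Big).$$

Here $\vartheta_j\to_p-1$, and $\vartheta_j$ is independent of $(w_{1j},w_{2j})$ given the phenotypes. Let $\mathbb E_Y$ denote expectation given the phenotypes. The term in $w_{1j}w_{2j}$ has mean zero by sign symmetry. A Taylor expansion of the other term gives

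$$\mathbb E_Y(S_jR_j)=2\Big(\frac1{n_1}-\frac1{n_2}\Big)\mathbb E_Yf(\vartheta_j)+\Big(\frac1{n_1}+\frac1{n_2}\Big)\mathbb E_Yf'(\vartheta_j)+O(n^{-2}).$$

This is at least $\{f'(-1)+o_p(1)\}/n$, and $f'(-1)>0$. Given the phenotypes, the variables $S_jR_j$ are independent and identically distributed, with variance tending to one and bounded fourth moments. Also $Q_R/L\to_p1$. Thus $Q_{SR}/\sqrt L$ is an asymptotically standard normal variable plus a shift bounded away from zero, and mrK over-rejects. ∎

### A.6 Proof of Theorems 2 and 3

The rule in Section 2.3 ensures (res) or (tot) along subsequences, because $L\le bn$ implies $L/n^2\to0$. We first show that

$$\hat V/V\to_p1\ \text{ if }\Lambda\to\infty,\qquad\hat V/Q_R\to_p1\ \text{ in Regime I}.\tag{13}$$

Let $\Psi_{jj}$ be the diagonal block of $\Psi$ for block $j$ in both samples. Put

$$\bar K_j=\bar U_j\Psi_{jj}\bar U_j^\top,\qquad t_{1j}=\mu_j^\top\bar U_{1j}\bar m_{1j},\qquad t_{2j}=-\mu_j^\top\bar U_{2j}\bar m_{2j}.$$

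Then

$$V=L+\sum_j\mu_j^\top\bar K_j\mu_j+\sum_l\frac1{n_l}\sum_{j\ne k}t_{lj}t_{lk}.\tag{14}$$

*The first term of $\hat V$.* Under (res), this term is $Q_R$ and $\bar K_j=I$. Under (tot), it is $\sum_jR_j^\top K_jR_j$, where

$$K_j=U_j\operatorname{diag}(\hat s_{1j}^2\hat\sigma_1^{-2}I,\ \hat s_{2j}^2\hat\sigma_2^{-2}I)\,U_j^\top .$$

The norms $\|K_j-\bar K_j\|$ are bounded. By (2), (4) and Lemma A1, they tend to zero in $L^2$, uniformly in $j$. On the event $\hat x\in[1/2,2]^2$,

$$|R_j|^2\lesssim(1+\rho_j)|\bar m_j|^2+|\xi_j|^2,$$

and the right side has $L^2$ norm $\lesssim|\bar m_j|^2+b_j$. So replacing $K_j$ by $\bar K_j$ costs $o_p(\Lambda)$. Next, $\|I-\bar K_j\|\le\eta_j^2$ and

$$\sum_j\eta_j^2|R_j-\mu_j|^2\lesssim|\hat\mu-\mu|^2+\sum_j\eta_j^2|\xi_j|^2=o_p(\Lambda)+O_p(b)=o_p(\Lambda).$$

In both cases, the first term of $\hat V$ therefore equals

$$Q_R-\sum_j\mu_j^\top(I-\bar K_j)\mu_j+o_p(\Lambda).$$

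When $\Lambda\to\infty$, (9) shows that this equals the first two terms of (14), up to $o_p(\Lambda)$.

*The second term of $\hat V$.* Let $t_j=\bar m_{1j}^\top\bar J_j\bar m_{2j}$. Since $|\bar m_l|^2\lesssim n_l$,

$$\sum_j|t_j|\lesssim|\bar m_1||\bar m_2|=O(\sqrt{n\Lambda}).$$

The identity $\bar U_{1j}\bar m_{1j}+\bar U_{2j}\bar m_{2j}=\delta_j$ gives $t_{1j}-t_j=\delta_j^\top\bar W_{1j}\bar m_{1j}$ and $t_{1j}-t_{2j}=\delta_j^\top\mu_j$. Hence

$$\sum_j|t_{lj}-t_j|\lesssim|\delta||\bar m|=O(\sqrt\Lambda).$$

Let $t_j'=\hat m_{1j}^\top J_j\hat m_{2j}$, with $J_j$ evaluated at $x_j$. Lemma A1 and (2) give $\sum_j|t_j'-t_j|=o_p(\sqrt{n\Lambda})$. Lemma A3 gives $\sum_j(\hat t_j-t_j')=O_p(\sqrt\Lambda)$. Finally, $|\hat t_j-t_j'|\lesssim|\xi_j|^2+|\hat m_j||\xi_j|$, so

$$\sum_j(\hat t_j-t_j')^2=O_p(b\Lambda)=o_p(n\Lambda).$$

Writing each double sum as the square of a sum minus a sum of squares, we obtain

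$$\sum_{j\ne k}\hat t_j\hat t_k=\sum_{j\ne k}t_{lj}t_{lk}+o_p(n\Lambda),\qquad l=1,2.$$

So the second term of $\hat V$ equals the last term of (14), up to $o_p(\Lambda)$. In Regime I that term tends to zero, and the limit of $Q_R$ has no atom at zero. This proves (13).

*The tests mrK\* and mrCLR\*.* In Regimes I and II, (13) gives $T^*=(Q_{SR}^2/Q_R)\{1+o_p(1)\}$. By Section A.4, both tests have the limiting rejection probabilities of the ideal experiment. In Regime III, (9) and (13) show that $T^*$ is asymptotically noncentral $\chi_1^2$ with noncentrality $(\delta^\top\mu)^2/V$. By (12), mrCLR\* has the same limiting rejection probability as mrK\*. Under $H_0$, each of these limits equals $\alpha$.

*The test mrAR\*.* Suppose $L\to\infty$. We have $\operatorname{tr}\hat\Delta=0$. Either $\hat\Delta=0$, or (res) holds and

$$\|\hat\Delta\|_F\le\sum_l|S^{(l)}|^2/n_l=O_p(1+L/n)=o_p(\sqrt L).$$

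Given the data, $g^\top\hat\Delta g$ has mean zero and variance $o_p(L)$. The critical value is therefore $\chi^2_{\hat L}(1-\alpha)+o_p(\sqrt L)$, and (8) applies.

If $L$ is bounded, Lemma A1 gives $S^{(l)}/\sqrt{n_l}=\bar U_l\bar m_l/\sqrt{n_l}+o_p(1)$. Hence $I+\hat\Delta-\Phi\to_p0$. Under $H_0$, Lemma 1 shows that $Q_S$ has the same limit as $g^\top\Phi g$. Since $\Phi\succeq I/\kappa$, this limit has a continuous, strictly increasing distribution function on $(0,\infty)$. The rejection probability therefore tends to $\alpha$. In Regime I we have $\Phi\to I$, which gives Theorem 3(a) for this test.

Every null sequence thus has a subsequence along which all three rejection probabilities tend to $\alpha$. This proves Theorem 2. Regimes I and II give Theorem 3(a), and Regime III gives Theorem 3(b). ∎
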